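# Endomorphism algebras of higher cluster tilting objects: finite type and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Iyama's conjecture that all $d$-cluster tilting objects of a given category have derived equivalent endomorphism algebras. Bin, Han and Hu proved it for Frobenius categories of finite type. We show that their finiteness hypothesis cannot be dropped: for every $d\ge6$ the conjecture fails for Cohen–Macaulay modules over some finite-dimensional Iwanaga–Gorenstein algebra. We also show that their Frobenius hypothesis can be dropped, so that the conjecture holds for all representation-finite algebras. As an application, we disprove the liftability conjecture of Hanihara and Iyama.

*Keywords:* $d$-cluster tilting objects; derived equivalences; Iwanaga–Gorenstein algebras.

## 1. Introduction

A cluster tilting object is rarely unique, and one would like to know which properties of its endomorphism algebra are independent of the choice. Such algebras include higher Auslander algebras [Iy] and noncommutative crepant resolutions of isolated singularities [V1]. Guided by the Bondal–Orlov–Van den Bergh conjecture, Iyama conjectured that the derived category is independent of the choice [Iy, 5.3]. His setting is the category ${}^\perp U$ of a cotilting module $U$. It includes $\operatorname{mod}\Lambda$ for every finite-dimensional algebra $\Lambda$, and $\operatorname{CM}\Lambda={}^\perp\Lambda$ when $\Lambda$ is Iwanaga–Gorenstein.

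We follow the convention of [BHH], in which "$d$-cluster tilting" refers to the vanishing of $\operatorname{Ext}^1,\dots,\operatorname{Ext}^d$. Iyama proved the conjecture for $d=1$ [Iy, 5.3.3]. For larger $d$, sufficient conditions on the two objects were given in [Iy, 5.3.2] and [La]. Bin, Han and Hu recently asked the same question for Frobenius categories. They answered it positively for all $d$ when the stable category has finitely many indecomposable objects [BHH, Theorem B].

Our first main result shows that the general answer is negative.

**Theorem A** (Theorem 4.2). *Let $k$ be an algebraically closed field and let $d\ge6$. There are a connected finite-dimensional Iwanaga–Gorenstein $k$-algebra $\Lambda$ and two $d$-cluster tilting objects in $\operatorname{CM}\Lambda$ whose endomorphism algebras are not derived equivalent. For $d=6$ one can take $\operatorname{inj.dim}\Lambda\le3$.*

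Our second main result removes the other hypothesis of the theorem of Bin, Han and Hu.

**Theorem B** (Theorem 4.3). *Let $\mathcal E$ be a Krull–Schmidt exact $k$-category with enough projectives and injectives, finitely many indecomposable objects, and Hom-finite projectively stable category. For every $d\ge1$, all $d$-cluster tilting objects of $\mathcal E$ have derived equivalent endomorphism algebras.*

Theorem B is proved by reduction to [BHH], whereas Theorem A is independent of that paper. Its proof starts from a $12$-dimensional graded symmetric algebra and a stable twist of the kind introduced by Dugas [Du]. The twist sends the simple module to a module of dimension $5$. Both modules give cluster tilting objects in an orbit category, which we realize over an Iwanaga–Gorenstein algebra (Proposition 3.4). We then enlarge this algebra, without changing its stable category, until the Cartan matrices detect that $5\not\equiv\pm1\pmod{12}$. Cartan matrices have been used before to show that stable twists do not lift to derived equivalences; see [LL].

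Finally, Section 5 uses the same twist to produce a non-liftable Calabi–Yau dg algebra, contrary to a conjecture in [HI]. We do not settle Iyama's conjecture for $2\le d\le5$, for $\operatorname{mod}\Lambda$ with $\Lambda$ representation-infinite, or for commutative rings.

## 2. Preliminaries

The field $k$ is algebraically closed. Categories and functors are $k$-linear, and modules are finitely generated right modules.

### 2.1 $d$-cluster tilting and Cartan forms

**$d$-cluster tilting.** For an object $T$ of an exact or triangulated category, $T^{\perp_d}$ consists of the objects $Y$ with $\operatorname{Ext}^i(T,Y)=0$ for $1\le i\le d$. The class ${}^{\perp_d}T$ is defined dually. We call $T$ *$d$-cluster tilting* if $\operatorname{add}T=T^{\perp_d}={}^{\perp_d}T$. Functorial finiteness is automatic in all our categories.

**Cartan forms.** For a basic module $T$ over a finite-dimensional algebra, let $K(T)$ be the free abelian group on its indecomposable summands, with the bilinear form $\langle U,V\rangle=\dim\operatorname{Hom}(U,V)$. This is the Euler form on the Grothendieck group of perfect $\operatorname{End}(T)$-complexes. Its isometry class is therefore a derived invariant of $\operatorname{End}(T)$. Put
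$$\omega(v,v')=\langle v,v'\rangle-\langle v',v\rangle,\qquad \operatorname{Fix}K(T)=\{v\mid\omega(v,-)=0\}.$$
The form is symmetric on $\operatorname{Fix}K(T)$, and isometries preserve this sublattice. We write $\underline{\dim}\,v$ for the dimension vector of $v\in K(T)$.

### 2.2 Iwanaga–Gorenstein trivial extensions

For a graded Iwanaga–Gorenstein algebra $\Lambda$, we identify $\underline{\operatorname{CM}}^{\mathbb Z}\Lambda$ with the quotient of $\mathcal D^b(\operatorname{mod}^{\mathbb Z}\Lambda)$ by the perfect complexes. Its degree shift is written $\{1\}$.

**Theorem 2.1** ([MY, Theorems 1.2 and 1.4]). *Let $C$ be a finite-dimensional algebra of finite global dimension, and $\Theta$ a finite-dimensional $C$-bimodule. Suppose that $-\otimes^{\mathbf L}_C\Theta$ restricts to an autoequivalence of an admissible subcategory $\mathcal S\subseteq\mathcal D^b(C)$ and to a nilpotent endofunctor of $\mathcal S^\perp$. Then $\Lambda=C\ltimes\Theta$, with $\Theta$ in degree $1$, is Iwanaga–Gorenstein, and the canonical functor $\mathcal S\to\underline{\operatorname{CM}}^{\mathbb Z}\Lambda$ is an equivalence.*

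Keller [Ke] realizes orbit categories by dg trivial extensions. We need a version with an ordinary algebra.

**Proposition 2.2.** *Let $A$ be a finite-dimensional algebra of finite global dimension. Let $E$ be a two-sided tilting complex over $A$ whose cohomology lies in negative degrees, or only in degree $0$. Then there are a finite-dimensional graded Iwanaga–Gorenstein algebra $\Lambda$ and a triangle equivalence $\mathcal D^b(A)\simeq\underline{\operatorname{CM}}^{\mathbb Z}\Lambda$ under which $\{1\}$ agrees on objects with $-\otimes^{\mathbf L}_AE[1]$.*

*Proof.* If $E$ is a bimodule in degree $0$, take $C=A$, $\Theta=E$ and $\mathcal S=\mathcal D^b(A)$.

Otherwise, represent $E$ by a complex of finitely generated projective bimodules in degrees $[-\ell,-1]$. The complexes of $A$-modules in degrees $[-\ell,0]$ form a module category $\operatorname{mod}C$. Here $C$ is the tensor product of $A$ with the radical square zero algebra of a linear quiver, so it has finite global dimension. The endofunctor
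$$V\longmapsto\tau_{\ge-\ell}(V\otimes_AE)$$
of $\operatorname{mod}C$, where the truncation takes a cokernel in degree $-\ell$, is right exact. Hence it is $-\otimes_C\Theta$ for a bimodule $\Theta$. Put $G=-\otimes_C^{\mathbf L}\Theta$.

The component functors $V\mapsto V^j$ are exact. Let $\mathcal S\subseteq\mathcal D^b(C)$ consist of the objects whose components vanish in $\mathcal D^b(A)$ for all $j>-\ell$. For $-\ell\le j<0$, let $I^jW$ be the complex $W\xrightarrow{1}W$ in degrees $j,j+1$. Let $\mathcal N$ be the thick subcategory generated by all $I^jW$.

Evaluation in degree $-\ell$ is left adjoint to placing a module in degree $-\ell$, and evaluation in degree $j+1$ is left adjoint to $I^j$. These adjunctions of exact functors pass to derived categories. The first shows that the inclusion of $\mathcal S$ has a left adjoint, and that totalization $\operatorname{Tot}:\mathcal D^b(C)\to\mathcal D^b(A)$ restricts to an equivalence on $\mathcal S$. The second gives $\operatorname{Hom}(\mathcal S,\mathcal N)=0$. Together $\mathcal S$ and $\mathcal N$ generate $\mathcal D^b(C)$. So $\mathcal S$ is admissible and $\mathcal S^\perp=\mathcal N$.

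The complex $I^jA\otimes_AE$ is contractible and lies in degrees at most $j$. Its truncation is therefore a sum of objects $I^iW$ with $i<j$. Each $I^iW$ lies in the thick subcategory generated by $I^iA$, so $G$ acts nilpotently on $\mathcal N$.

For $j>-\ell$, the $j$-th component of $V\otimes_C\Theta$ is $\bigoplus_{i>j}V^i\otimes_AE^{j-i}$. This is exact in $V$, and it follows that $G\mathcal S\subseteq\mathcal S$.

An indecomposable projective $C$-module $V$ is either contractible or a projective $A$-module in degree $0$. In both cases $V\otimes_AE\to\tau_{\ge-\ell}(V\otimes_AE)$ is a quasi-isomorphism. Thus $\operatorname{Tot}\circ\, G\cong(-\otimes_AE)\circ\operatorname{Tot}$, and $G$ is an autoequivalence of $\mathcal S$.

Theorem 2.1 now applies in both cases. For $V\in\mathcal S$ there is a triangle
$$(V\otimes^{\mathbf L}_C\Theta)\{-1\}\to V\otimes_C^{\mathbf L}\Lambda\to V\to$$
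with perfect middle term. It gives the assertion on $\{1\}$. ∎

### 2.3 One-point extensions

For a projective $\Lambda$-module $P$, possibly zero, let $\Lambda[P]$ be the one-point extension. It has one new indecomposable projective module $Q$, and $\operatorname{rad}Q=P$.

**Lemma 2.3.** *Let $\Lambda$ be a finite-dimensional Iwanaga–Gorenstein algebra, and let $T\in\operatorname{CM}\Lambda$ be basic $d$-cluster tilting. Then $\Lambda[P]$ is Iwanaga–Gorenstein, of self-injective dimension at most $\max\{1,\operatorname{inj.dim}\Lambda\}$, and $T\oplus Q$ is $d$-cluster tilting in $\operatorname{CM}\Lambda[P]$. Moreover $K(T\oplus Q)=K(T)\oplus\mathbb Z\varepsilon$, where $\varepsilon=[Q]-[P]$, and for $v\in K(T)$*
$$\langle v,\varepsilon\rangle=0,\qquad\langle\varepsilon,v\rangle=-\langle P,v\rangle,\qquad\langle\varepsilon,\varepsilon\rangle=1.\tag{2.1}$$

*Proof.* Projective $\Lambda$-modules remain projective, so Ext groups between $\Lambda$-modules do not change. The new simple module $Q/P$ is injective and has projective dimension at most $1$. Thus $\operatorname{Ext}^i(Y,Q)=\operatorname{Ext}^i(Y,P)$ for all $\Lambda$-modules $Y$ and $i\ge0$. Together with $\operatorname{Hom}(Q,Y)=0$ and $\operatorname{End}Q=k$, this gives (2.1).

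Every $\Lambda[P]$-module has a largest $\Lambda$-submodule, and the quotient lies in $\operatorname{add}(Q/P)$. This submodule is injective over $\Lambda$ if the module is injective. The bound on the self-injective dimension follows on both sides.

Minimal syzygies are $\Lambda$-modules. Hence $\operatorname{CM}\Lambda[P]$ is the additive closure of $\operatorname{CM}\Lambda$ and $Q$, which proves the cluster tilting assertion. ∎

## 3. Construction of $d$-cluster tilting objects

In this section we fix $d\ge6$ and put $w=d+2$.

### 3.1 A graded symmetric algebra

Grade $k\langle x,y,z\rangle$ by $\deg x=\deg y=2$ and $\deg z=w-6$. Let $\operatorname{tr}$ be the linear form which is $1$ on the four cyclic rotations of $xyxz$ and $0$ on all other words. Let $B$ be the quotient by the radical of the symmetric form $(f,f')\mapsto\operatorname{tr}(ff')$.

Then $B$ is a local graded symmetric algebra with socle in degree $w$. A word is non-zero in $B$ exactly when it is a prefix of one of the four rotations. A basis is
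$$1,\ x;\qquad y,\ xy,\ yx,\ xyx;\qquad z,\ xz,\ zx,\ xzx;\qquad\psi,\ x\psi,$$
where $\psi=yxz=zxy$. We have $x\psi=\psi x$ and $x^2=\psi^2=0$. The Hilbert series $h(q)=\sum h_jq^j$ satisfies $h(1)=12$ and $h_1=h_{w-1}=0$.

Let $\mathcal D=\underline{\operatorname{mod}}^{\mathbb Z}B$, with $Y(i)_j=Y_{i+j}$, and put $F=(-1)[1]$. The Serre functor of $\mathcal D$ is $(w)[-1]=F^{-w}[w-1]$.

**Lemma 3.1.** *Put $X_j=F^jk$ for $j\in\mathbb Z$. These objects generate $\mathcal D$, and the following hold.*

1. *For $0\le r\le w-1$, the space $\operatorname{Hom}_{\mathcal D}(X_i,X_j[r])$ is $k$ if $(j,r)$ is $(i,0)$ or $(i-w,w-1)$, and is zero otherwise.*
2. *For each $i$ there are triangles $Z_j\to X_{i+j}^{\oplus h_j}\to Z_{j+1}\to Z_j[1]$ for $1\le j<w$, with $Z_1=X_i$ and $Z_w=X_{i+w}$.*
3. *Given $Y,Z\in\mathcal D$ and $r_0\in\mathbb Z$, for $j\gg0$ we have $\operatorname{Hom}_{\mathcal D}(Y,F^jZ[r])=0$ for all $r\ge r_0$.*

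*Proof.* The graded simple modules generate $\mathcal D$. In (1) and (2) we may assume $i=0$.

If $m=j+r\ge0$, then $\operatorname{Hom}_{\mathcal D}(k,F^jk[r])=\operatorname{Ext}^m(k,k(-j))$. Since $\operatorname{rad}B$ lies in degrees at least $2$, this space vanishes unless $j\ge2m$. This proves (3) for $Y=Z=k$, and hence in general. If also $r\ge0$, the inequality forces $j=r=0$. If $m<0$, Serre duality replaces $(j,r)$ by $(-w-j,\,w-1-r)$ and returns us to the first case. This proves (1).

For (2), take $Z_j=B_{\ge j}[j]$. ∎

### 3.2 A stable twist

Let $R=k[x]/(x^2)\subseteq B$. As an $R$-bimodule,
$$B=R\oplus RyR\oplus RzR\oplus R\psi,$$
and the two middle summands are free bimodules. Define
$$\sigma Y=\ker(Y\otimes_RB\to Y).$$
The next lemma is a graded instance of Dugas's construction [Du]. We include a proof.

**Lemma 3.2.** *The functor $\sigma$ induces a triangle autoequivalence of $\mathcal D$ commuting with the degree shift. The module $\sigma k$ has Hilbert series*
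$$u(q)=q^2+q^4+q^{w-6}+q^{w-4}+q^{w-2}.$$

*Proof.* The module $M=k\otimes_RB=B/xB$ has basis $1,y,yx,z,zx,\psi$, and $\sigma k=\operatorname{rad}M$. This gives $u(q)$.

The functor $\sigma$ is tensoring with the graded bimodule $\ker(B\otimes_RB\to B)$, which is projective on each side. So it induces a triangle functor on $\mathcal D$ with both adjoints.

Let $\mathcal K\subseteq\mathcal D$ consist of the modules that are free over $R$. We have $M[-1]\cong M(-2)$. By adjunction and Serre duality, $\mathcal K$ is both the left and the right orthogonal of $\{M(i)\mid i\in\mathbb Z\}$. Thus $\mathcal K$ and the $M(i)$ form a spanning class closed under suspension. A triangle functor with both adjoints is fully faithful if it is so on such a class [Br, Theorem 2.3].

On $\mathcal K$ the module $Y\otimes_RB$ is projective, so $\sigma\cong[-1]$ there.

Over $R$ we have $M=k\bar1\oplus k\bar\psi\oplus(\text{free})$. Hence $\bigoplus_i\operatorname{Hom}_{\mathcal D}(M,M(i))$ has a basis consisting of the identity and left multiplication by $\psi$. The same decomposition shows that
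$$\gamma:M(2-w)\to\sigma M,\qquad\bar b\mapsto\bar\psi\otimes b-\bar1\otimes\psi b,$$
is an isomorphism in $\mathcal D$. Since $\psi^2=0$, we get $\sigma(\psi)\gamma=-\gamma\psi$. Therefore $\sigma$ is fully faithful on the $M(i)$. Morphisms between $\mathcal K$ and the $M(i)$ vanish before and after applying $\sigma$.

So $\sigma$ is fully faithful. Its image is admissible and contains a spanning class, so it is an equivalence. ∎

Consequently Lemma 3.1 also holds for the objects $X'_j=F^j\sigma k$.

### 3.3 Passing to orbit categories

The following lemma is a Koszul dual form of the Amiot–Guo theorem [Am, Gu].

**Lemma 3.3.** *Let $N\ge1$, and let $\pi:\mathcal D\to\mathcal T$ be a triangle functor whose image generates the Hom-finite category $\mathcal T$ as a thick subcategory. Suppose that for all $Y,Z$*
$$\pi F^NY\cong\pi Y,\qquad\operatorname{Hom}_{\mathcal T}(\pi Y,\pi Z)\cong\bigoplus_{m\in\mathbb Z}\operatorname{Hom}_{\mathcal D}(Y,F^{mN}Z).$$
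*Then $X=\bigoplus_{j=0}^{N-1}\pi X_j$ and $X'=\bigoplus_{j=0}^{N-1}\pi X'_j$ are $d$-cluster tilting in $\mathcal T$.*

*Proof.* We use only Lemma 3.1, so it suffices to treat $X$. We omit $\pi$. By part (1), $\operatorname{End}X=k^N$ and $X\in X^{\perp_d}$.

Compose the connecting morphisms in part (2). As $h_1=h_{w-1}=0$, we obtain triangles
$$W_i\to X_{i+w}\xrightarrow{\delta_i}X_i[d+1]\to W_i[1],$$
where $W_i$ is an iterated extension of objects of $\operatorname{add}X[r]$ with $1\le r\le d-1$. These triangles show that if $\operatorname{Hom}(X,Y[r])$ vanishes for $d+1$ consecutive values of $r$, then it vanishes for all $r$. In that case $Y=0$, since $X$ generates $\mathcal T$.

Let $Y\in X^{\perp_d}$. Then $\operatorname{Hom}(W_i[1],Y[d+1])=0$, so $\delta_i$ induces an injection
$$\operatorname{Hom}(X_i,Y)\to\operatorname{Hom}(X_{i+w},Y[d+1]).$$
For $Y\in\operatorname{add}X$ it is bijective, by the dimensions in part (1).

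Since $\operatorname{End}X$ is semisimple, there is $f:X^0\to Y$ with $X^0\in\operatorname{add}X$ and $\operatorname{Hom}(X,f)$ bijective. By the preceding paragraph, $\operatorname{Hom}(X,f[d+1])$ is injective. Hence $\operatorname{Hom}(X,\operatorname{cone}(f)[r])=0$ for $0\le r\le d$, and $f$ is an isomorphism.

The equality ${}^{\perp_d}X=\operatorname{add}X$ is dual. It uses $\operatorname{Hom}(Y,W_i)=0$ for $Y\in{}^{\perp_d}X$. ∎

**Proposition 3.4.** *There are a positive integer $N\equiv2\pmod{2w}$, a finite-dimensional graded Iwanaga–Gorenstein algebra $\Lambda$, and a triangle equivalence $\mathcal D\simeq\underline{\operatorname{CM}}^{\mathbb Z}\Lambda$ under which $\{1\}$ agrees on objects with $F^N$. Represent $X_j$ and $X_j'$ by indecomposable Cohen–Macaulay modules, and take $\Lambda$ basic. Then*
$$T=\Lambda\oplus\bigoplus_{j=0}^{N-1}X_j,\qquad T'=\Lambda\oplus\bigoplus_{j=0}^{N-1}X'_j$$
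*are basic $d$-cluster tilting objects in $\operatorname{CM}\Lambda$. For $d=6$ one can take $N=2$ and $\operatorname{inj.dim}\Lambda\le3$.*

*Proof.* The graded $B$-modules supported in degrees $[0,w-1]$ form a category $\operatorname{mod}A$. Here $A$ is the Beilinson algebra of $B$, and its quiver is acyclic. The canonical functor $\mathcal D^b(A)\to\mathcal D$ is an equivalence [Ha, Ch].

By [Ri, Corollary 3.5], the autoequivalence $F^N[-1]$ agrees on objects with $-\otimes^{\mathbf L}_AE$ for a two-sided tilting complex $E$. For large $N$, Lemma 3.1(3) shows that $E$ has cohomology only in negative degrees. Now apply Proposition 2.2. Then apply Lemma 3.3 to the functor forgetting the grading, whose image generates because simple $\Lambda$-modules are gradable.

Suppose $d=6$. Then $B$ is generated in degree $2$, and $A$ has two blocks with four vertices each. So $\operatorname{gl.dim}A\le3$. For an indecomposable projective $A$-module $P$, the socle of $P(-2)$ is its highest component, which has degree $8$ or $9$. The cokernel of its graded injective hull over $B$ is thus supported in $[0,7]$.

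Hence for $N=2$ the complex $E$ is a bimodule, and $\Lambda=A\ltimes E$. Write $D$ for $k$-duality. Since $DE\otimes_A^{\mathbf L}E\cong DA$, we have $D\Lambda\cong DE\otimes_A^{\mathbf L}\Lambda$. This module has projective dimension at most $3$. ∎

## 4. Derived equivalence classes of endomorphism algebras

We first compare the Cartan forms of $T$ and $T'$, and then separate them by one-point extensions. The last subsection treats categories of finite type.

### 4.1 Comparison of the Cartan forms

Keep the notation of Proposition 3.4. Put $K=K(T)$ and $K'=K(T')$. Let $L$ be their common sublattice spanned by the projective modules. Set
$$\Sigma=\{v\in\operatorname{Fix}K\mid\underline{\dim}\,v=0\},$$
and define $\Sigma'$ in the same way. Put $g=\gcd(N,w)=\gcd(2,w)$ and $e=N/g$. All exponents occurring in $h(q)$ and $u(q)$ are divisible by $g$.

**Proposition 4.1.** *The lattices $\Sigma$ and $\Sigma'$ have orthogonal bases $(s_c)$ and $(s'_c)$, indexed by $c\in\mathbb Z/g$, with $\langle s_c,s_c\rangle=\langle s'_c,s'_c\rangle=12e$. Moreover there are $\eta\in K$, $\eta'\in K'$ and $n\in L$ such that*

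1. *$\underline{\dim}\,\eta=\underline{\dim}\,\eta'$;*
2. *$\omega(\eta,-)=\langle n,-\rangle$ on $K$, and $\omega(\eta',-)=\langle n,-\rangle$ on $K'$;*
3. *$\langle s_c,\eta\rangle=5e\,\delta_{c,0}$ and $\langle s'_c,\eta'\rangle=e\,\delta_{c,0}$.*

*Proof.* **Graded lattices.** Let $\widetilde K$ be the free abelian group on the indecomposable graded projective modules and the elements $\xi_j=(-1)^j[X_j]$, $j\in\mathbb Z$. Give it the form defined by degree zero homomorphisms. Let $\widetilde L$ be the span of the projectives.

The degree shift $t$ satisfies $t\xi_j=\xi_{j+N}$, and $K=\widetilde K/(t-1)\widetilde K$. The form on $K$ is obtained by summing over powers of $t$. Identify $\widetilde K/\widetilde L$ with $\mathbb Z[q^{\pm1}]$ by $\xi_j\mapsto q^j$, and write $v_j$ for the coefficient of $\xi_j$ in $v$. All constructions below apply equally to $T'$.

The algebra $\operatorname{End}(T)$ has global dimension at most $\max\{d+2,\operatorname{inj.dim}\Lambda\}$ [Iy, 2.6.1]. Its graded Cartan matrix is therefore invertible over $\mathbb Z[t^{\pm1}]$. So the forms on $\widetilde K$ and $K$ are non-degenerate, and there is a unique automorphism $\Psi$ of $\widetilde K$ with
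$$\langle\Psi v,-\rangle=\langle-,v\rangle.$$
It commutes with $t$, and it has the same defining property on $K$.

**Dual vectors.** Fix $i$, and realize the triangles of Lemma 3.1(2) by exact sequences
$$0\to Z_j\to T^j\to Z_{j+1}\to0$$
of graded Cohen–Macaulay modules. Here $T^j$ is the sum of $X_{i+j}^{\oplus h_j}$ and a projective module. Splicing gives an exact complex $T^\bullet$ with $T^0=X_i$ and $T^w=X_{i+w}$.

Let $V$ be projective or one of the $X_m$. The triangles and Lemma 3.1(1) give $\operatorname{Ext}^1(V,Z_j)=0$ for $j\le w-2$, and $\operatorname{Ext}^1(Z_j,V)=0$ for $j\ge3$. Also $T^1$ and $T^{w-1}$ are projective. Hence the only cohomology of $\operatorname{Hom}(V,T^\bullet)$ is $\underline{\operatorname{Hom}}(V,X_{i+w})$, at $T^w$. Likewise the only cohomology of $\operatorname{Hom}(T^\bullet,V)$ is $\underline{\operatorname{Hom}}(X_i,V)$, at $T^0$.

Thus $\alpha_i=\sum_j(-1)^{i+j}[T^j]$ satisfies
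$$\langle\alpha_i,v\rangle=v_i,\qquad\langle v,\alpha_i\rangle=v_{i+w},\qquad\alpha_i\equiv q^ih(q)\pmod{\widetilde L}.\tag{4.1}$$
These formulas also hold in $K$, with indices modulo $N$.

By (4.1) and non-degeneracy, the $\alpha_i$ form a basis of the kernel of $\underline{\dim}$, both in $\widetilde K$ (for graded dimension vectors) and in $K$. Since $h(q)\ne0$, the map $\underline{\dim}$ is injective on $\widetilde L$. Moreover
$$(\Psi v)_{i+w}=\langle\Psi v,\alpha_i\rangle=\langle\alpha_i,v\rangle=v_i,$$
so $\Psi$ induces multiplication by $q^w$ on $\widetilde K/\widetilde L$.

By (4.1), an element $\sum a_i\alpha_i\in K$ lies in $\operatorname{Fix}K$ exactly when $a_i=a_{i+w}$ for all $i\in\mathbb Z/N$. Hence $\Sigma$ has the basis
$$s_c=\sum_{i\in\mathbb Z/N,\ i\equiv c\bmod g}\alpha_i,$$
and $\langle s_c,s_{c'}\rangle=e\,h(1)\delta_{c,c'}=12e\,\delta_{c,c'}$.

**Comparison.** The group $K_0(\mathcal D)$ is the group of graded dimension vectors over $\Lambda$ modulo $\underline{\dim}\,\widetilde L$. In it, $\xi_j$ has class $[k(-j)]$ and $\xi_j'$ has class $[\sigma k(-j)]$. So there is a unique homomorphism $\theta:\widetilde K'\to\widetilde K$ which preserves graded dimension vectors and induces multiplication by $u(q)$ modulo $\widetilde L$. It is the identity on $\widetilde L$ and commutes with $t$.

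Two elements $v\in\widetilde K$ and $v'\in\widetilde K'$ have the same dimension vector if and only if $\langle v,p\rangle=\langle v',p\rangle$ for all $p\in\widetilde L$. Indeed, $\langle-,p\rangle$ is an Euler form, because projectives have finite injective dimension and $\operatorname{Ext}^{>0}(\operatorname{CM}\Lambda,\Lambda)=0$. These Euler forms determine dimension vectors, because injectives have finite projective dimension.

For $v'\in\widetilde K'$ and $p\in\widetilde L$ we have
$$\langle\Psi\theta v',p\rangle=\langle p,\theta v'\rangle=\langle p,v'\rangle=\langle\Psi'v',p\rangle.$$
Thus $\Psi\theta v'-\theta\Psi'v'$ has dimension vector zero. It lies in $\widetilde L$, since $q^w$ commutes with $u(q)$. Therefore $\Psi\theta=\theta\Psi'$.

Finally, in the ungraded lattices put
$$\eta'=\sum_{i\in\mathbb Z/N,\ g\mid i}\xi'_i,\qquad\eta=\theta\eta',\qquad n=(1-\Psi')\eta'.$$
Then (1) holds. Since $g\mid w$, we have $n\in L$. Hence $(1-\Psi)\eta=\theta n=n$, which gives (2). Part (3) follows from (4.1) and $u(1)=5$. ∎

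### 4.2 The counterexamples

**Theorem 4.2.** *There is a connected algebra $\widehat\Lambda$, obtained from $\Lambda$ by finitely many one-point extensions by projective modules, with the following property. If $\widehat T$ and $\widehat T'$ are obtained from $T$ and $T'$ by adding the new projective modules, then $K(\widehat T)$ and $K(\widehat T')$ are not isometric.*

*Consequently $\widehat T$ and $\widehat T'$ are $d$-cluster tilting objects in $\operatorname{CM}\widehat\Lambda$ whose endomorphism algebras are not derived equivalent.*

*Proof.* By (2.1), a one-point extension leaves $\Sigma$ and $\Sigma'$ unchanged.

**Step 1.** Choose $m\ge2$ such that $\langle\eta,\eta\rangle+m$ and $\langle\eta',\eta'\rangle+m$ both exceed $15e$. Extend $m$ times by the zero module. This adds orthonormal classes $f_1,\dots,f_m$ of simple projective modules.

Add $f_1-f_2+f_3+\dots+f_m$ to $\eta$ and $\eta'$, and call the results $\eta_1$ and $\eta_1'$. They still satisfy (1)–(3) of Proposition 4.1. Their common dimension vector has an entry $1$ and an entry $-1$. We use this through the following observation.

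$(*)$ *If $\underline{\dim}\,v$ has entries $1$ and $-1$, then the group of virtual projective modules $p$ with $\langle p,v\rangle=0$ is generated by classes of actual projective modules.*

Indeed, this group contains an element with all coefficients positive. Adding a large multiple of it makes any element positive.

**Step 2.** We have $\langle n,\eta_1\rangle=\omega(\eta_1,\eta_1)=0$. By $(*)$ we can write $n=[P_1]-[P_2]$, with $P_i$ projective and
$$\langle P_i,\eta_1\rangle=\langle P_i,\eta_1'\rangle=0.$$
We may assume that each $P_i$ contains every indecomposable projective module. Extend by $P_1$ and then by $P_2$. The resulting algebra is connected.

With $\varepsilon_1,\varepsilon_2$ as in Lemma 2.3, put
$$\zeta=\eta_1+\varepsilon_1-\varepsilon_2,\qquad\zeta'=\eta_1'+\varepsilon_1-\varepsilon_2.$$
For $v$ in the lattice of Step 1, formula (2.1) gives
$$\omega(\zeta,v)=\langle n,v\rangle-\langle P_1,v\rangle+\langle P_2,v\rangle=0.$$
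Also $\omega(\zeta,\varepsilon_i)=\langle P_i,\eta_1\rangle=0$. The same computations apply to $\zeta'$.

Thus $\zeta$ and $\zeta'$ lie in the respective lattices $\operatorname{Fix}$. They have a common dimension vector with entries $1$ and $-1$, and
$$\langle\zeta,\zeta\rangle>15e,\quad\langle\zeta',\zeta'\rangle>15e,\quad\langle s_c,\zeta\rangle=5e\,\delta_{c,0},\quad\langle s_c',\zeta'\rangle=e\,\delta_{c,0}.\tag{4.2}$$

**Step 3.** Let $K_1$ be the current extension of $K$. Suppose that the dimension vector of some $v\in\operatorname{Fix}K_1$ is not a rational multiple of $\underline{\dim}\,\zeta$. By $(*)$ there is a projective module $P$ with $\langle P,\zeta\rangle=0$ and $\langle P,v\rangle\ne0$. Extend by $P$. Both $\zeta$ and $\zeta'$ remain in $\operatorname{Fix}$.

For $v_1\in K_1$ we have $\omega(v_1+a\varepsilon,v)=-a\langle P,v\rangle$. Hence
$$\operatorname{Fix}(K_1\oplus\mathbb Z\varepsilon)=\{v_1\in\operatorname{Fix}K_1\mid\langle P,v_1\rangle=0\},$$
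which has smaller rank than $\operatorname{Fix}K_1$. So this process stops, at an algebra $\widehat\Lambda$. As $\underline{\dim}\,\zeta$ has an entry $1$, we then have
$$\operatorname{Fix}K(\widehat T)=\Sigma\oplus\mathbb Z\zeta.$$

**Step 4.** Suppose that $\varphi:K(\widehat T')\to K(\widehat T)$ is an isometry. Then $\operatorname{Fix}K(\widehat T')$ has rank $g+1$. Since $\underline{\dim}\,\zeta'$ has an entry $1$, this lattice equals $\Sigma'\oplus\mathbb Z\zeta'$.

The orthogonal projection of $\zeta$ to $\Sigma\otimes\mathbb Q$ is $\frac5{12}s_0$. By (4.2), every $v\in\operatorname{Fix}K(\widehat T)\setminus\Sigma$ therefore satisfies
$$\langle v,v\rangle>15e-\tfrac{25}{12}e>12e.$$
So the vectors $v\in\operatorname{Fix}K(\widehat T)$ with $\langle v,v\rangle=12e$ are exactly the $\pm s_c$. The same argument applies to $\widehat T'$.

It follows that $\varphi(s_0')=\pm s_c$ for some $c$, that $\varphi(\Sigma')=\Sigma$, and that $\varphi(\zeta')\in\pm\zeta+\Sigma$. Hence
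$$e=\langle s_0',\zeta'\rangle=\langle\varphi s_0',\varphi\zeta'\rangle\equiv0\ \text{ or }\ \pm5e\pmod{12e},$$
a contradiction. The last assertion follows from Lemma 2.3 and §2.1. ∎

Together with the bounds in Proposition 3.4 and Lemma 2.3, this proves Theorem A.

### 4.3 Exact categories of finite type

We use the following statement [BHH, Theorem B]. *Suppose that a Frobenius category has a projective generator, and that its stable category is a Hom-finite Krull–Schmidt $k$-category with finitely many indecomposable objects. Then its $d$-cluster tilting objects have derived equivalent endomorphism algebras.*

Our reduction to this case follows the construction of Frobenius categories from precluster tilting subcategories by Iyama and Solberg [IS].

**Theorem 4.3.** *Let $\mathcal E$ be as in Theorem B, and let $T,T'\in\mathcal E$ be $d$-cluster tilting. Then $\operatorname{End}(T)$ and $\operatorname{End}(T')$ are derived equivalent.*

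*Proof.* We first recall Auslander–Reiten duality in this setting; compare [Iy, 2.2–2.3]. The functor $\operatorname{Ext}^1(-,V)$ is a quotient of $\underline{\operatorname{Hom}}(-,\Omega^{-1}V)$, so it has finite length. By the Hilton–Rees theorem, $V\mapsto\operatorname{Ext}^1(-,V)$ is fully faithful on the injectively stable category. In particular that category is Hom-finite, and our hypotheses are self-dual.

For $W\in\mathcal E$, the injective $\underline{\mathcal E}$-module $D\underline{\operatorname{Hom}}(W,-)$ is finitely presented. We may choose a presentation induced by a deflation, with kernel $V$ say. The module then embeds in $\operatorname{Ext}^1(-,V)$ and splits off. By the Krull–Schmidt property it is $\operatorname{Ext}^1(-,\tau W)$ for a summand $\tau W$ of $V$.

Let $P$ be an additive generator of $\operatorname{add}T\cap\operatorname{add}T'$. Then $\operatorname{add}P$ contains all projective and injective objects. Put $P^\dagger=\tau\Omega^dP$. The functors $\operatorname{Ext}^i(P,-)$ vanish on projectives for $1\le i\le d$. So for these $i$, dimension shifting gives
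$$\operatorname{Ext}^{d+1-i}(Y,P^\dagger)\cong D\underline{\operatorname{Hom}}(\Omega^dP,\Omega^{d-i}Y)\cong D\operatorname{Ext}^i(P,Y).$$
Taking $Y=T$ and $Y=T'$ shows that $P^\dagger\in\operatorname{add}P$. The same formula now gives ${}^{\perp_d}P\subseteq P^{\perp_d}$. The reverse inclusion is dual. Denote this extension-closed subcategory by $\mathcal Z$.

The object $P$ is projective and injective in $\mathcal Z$. Every $Y\in\mathcal Z$ has a right $\operatorname{add}P$-approximation which is a deflation, and its kernel lies in $P^{\perp_d}=\mathcal Z$. The dual statement holds because $\mathcal Z={}^{\perp_d}P$. Thus $\mathcal Z$ is Frobenius with projective generator $P$. Its stable category is Hom-finite and Krull–Schmidt, with finitely many indecomposable objects.

Dimension shifting along these approximations shows that $\operatorname{Ext}^i_{\mathcal Z}$ and $\operatorname{Ext}^i_{\mathcal E}$ agree on $\mathcal Z$ for $1\le i\le d$. Hence $T$ and $T'$ are $d$-cluster tilting in $\mathcal Z$, and [BHH, Theorem B] applies. ∎

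**Corollary 4.4.** *Iyama's conjecture holds for all $d\ge1$ in $\operatorname{mod}\Lambda$, for every representation-finite algebra $\Lambda$. More generally, it holds in ${}^\perp U$ for every cotilting module $U$ over a finite-dimensional algebra such that ${}^\perp U$ has finitely many indecomposable objects.*

*Proof.* These categories satisfy the hypotheses of Theorem 4.3. ∎

## 5. An application to Calabi–Yau dg algebras

Let $\Pi$ be a connective $(d+2)$-Calabi–Yau dg algebra with $H^0\Pi$ finite-dimensional. Its cluster category $\mathcal C(\Pi)=\operatorname{per}\Pi/\operatorname{pvd}\Pi$ is Hom-finite, and silting objects of $\operatorname{per}\Pi$ become $d$-cluster tilting in it [Am, Gu, HI]. Hanihara and Iyama call $\Pi$ *liftable* if every $d$-cluster tilting object arises in this way. They conjecture that this always holds [HI, §1.2].

**Corollary 5.1.** *Let $k=\mathbb C$ and let $d\ge6$ be even. There is a connective $(d+2)$-Calabi–Yau dg algebra $\Pi$ with $H^0\Pi=k$ which is not liftable.*

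*Proof.* Regard $B$ as a dg algebra with zero differential, and let $\Pi=\mathbf R\operatorname{End}_B(k)$ be its Koszul dual. The cobar construction presents $\Pi$ as a tensor algebra on finitely many generators of negative degree. So $\Pi$ is smooth and connective, it equals its completion, and $H^0\Pi=k$.

As $B$ lies in even degrees, its trace form is graded symmetric of degree $w$. The Koszul dual of such a finite-dimensional algebra is $w$-Calabi–Yau [V2].

The equivalence $\mathbf R\operatorname{Hom}_B(k,-):\operatorname{thick}_B(k)\to\operatorname{per}\Pi$ sends $B$ to a shift of the simple $\Pi$-module. Hence
$$\mathcal C(\Pi)\simeq\operatorname{thick}_B(k)/\operatorname{per}B.$$
Totalization gives a triangle functor $\pi:\mathcal D\to\mathcal C(\Pi)$ with $\pi F\cong\pi$, whose image generates.

Let $Y,Z$ be graded modules. The maps $Z\to\Omega^mZ[m]$ have perfect cones, and the lowest degree of the dg module $\Omega^mZ[m]$ tends to infinity. So a fixed perfect module has no non-zero maps to $\Omega^mZ[m]$ for $m\gg0$. It follows that
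$$\operatorname{Hom}(\pi Y,\pi Z)=\varinjlim_m\bigoplus_j\operatorname{Ext}^{m+j}\big(Y,(\Omega^mZ)(-j)\big)=\bigoplus_j\operatorname{Hom}_{\mathcal D}(Y,F^jZ).$$
The sums in the middle are finite, by the degree estimate in the proof of Lemma 3.1. By Lemma 3.3 with $N=1$, the object $\pi\sigma k$ is $d$-cluster tilting.

Since $\Pi$ is an indecomposable silting object, every basic silting object is a shift of $\Pi$ [AI, Theorem 2.26]. The Euler characteristic of the cohomology of a dg $B$-module, taken modulo $12$, is an invariant of objects of $\mathcal C(\Pi)$. It is $\pm1$ on the shifts of $\Pi$ and $5$ on $\pi\sigma k$. Thus $\pi\sigma k$ does not lift. ∎
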